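# What any experimental design can balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under rerandomization, the error of the estimated treatment effect splits into a covariate imbalance and an independent normal residual. We show that such a decomposition holds for *every* design with two groups of equal size, whether randomized, matched or deterministically optimized. If a design has Kullback–Leibler divergence $D$ from complete randomization, then, to any fixed accuracy and for all outcomes with bounded fourth moments, it acts through only $O(1+D)$ functions of the covariates. For rerandomization $D$ is the logarithm of the reciprocal acceptance probability, and $D\le n\log 2$ always. For ellipsoidal covariates and affinely invariant designs these functions can be identified. In particular, with $k\gg\sqrt n$ covariates uniform on an ellipsoid, the Morgan–Rubin variance formula holds for every invariant design and every nonlinear outcome. The threshold $\sqrt n$ is sharp.

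## 1. A brief history of the problem

An experimenter with covariates in hand can randomize, rerandomize, block, match, or follow Gosset (1938) and take a deliberately balanced assignment. The argument over these choices turns on one question. When we balance what we look at, what happens to everything else?

Morgan and Rubin (2012) answered this question for rerandomization with Mahalanobis distance. Under normality and additivity, the error of the estimate is a linear combination of $k$ covariate imbalances plus an independent residual. Rerandomization multiplies the variance of the first part by a factor $v_a$ and leaves the second alone, so the variance falls by the fraction $(1-v_a)R^2$. They also showed that, for ellipsoidal covariates, any affinely invariant criterion changes the variances of all *linear* functions by a common factor. Zhong and Rubin (2024) extend that result.

Distribution theory has since proceeded one class of designs at a time. Li, Ding and Rubin (2018) removed normality and additivity. Wang and Li (2022) let the acceptance probability tend to zero, and obtained the precision of perfect balance for $k=o(\log n)$. Separate arguments treat matched pairs [Bai, Romano and Shaikh (2022)] and the Gram–Schmidt walk [Harshaw et al. (2024)]. These arguments use the randomness left in the assignment. An optimized design has almost none, and there are well-known concerns about its effect on quantities it was not built to balance [Efron (1971); Kallus (2018); Johansson, Rubin and Schultzberg (2021)].

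Results covering all designs have mainly been lower bounds. Armstrong (2022) gives efficiency bounds for a fixed population law. Cytrynbaum (2026) shows that no design approaches the bound of Hahn (1998) uniformly over smooth outcomes unless $k=o(\log n)$. Such bounds limit the good a design can do. They do not limit the harm, nor describe the sampling distribution.

Here we (a) show that every design can be imitated by a rerandomization, (b) prove the decomposition into imbalance and normal residual for every design and every covariate distribution, with the optimal order for the number of features, and (c) identify the features when the design is affinely invariant. The main result is Theorem 3.3.

## 2. Designs in general

### 2.1. Setting

Let $n$ be even and let the units $(X_i,Y_i(1),Y_i(0))$, $i=1,\dots,n$, be independent. The covariate $X_i$ takes values in any standard Borel space and has law $P_i$. Put $P=n^{-1}\sum_iP_i$ and $\mathbf X=(X_1,\dots,X_n)$. A random sample and a fixed sample are both special cases.

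Code the assignment as $W_i=\pm1$, with $\sum_iW_i=0$. A *design* is any conditional law $\pi(\cdot\mid\mathbf X)$ for $\mathbf W$. Given $\mathbf X$, the assignment is independent of the potential outcomes. With $\pi_0$ denoting complete randomization, define
$$
D=\mathbb E\,\mathrm{KL}\{\pi(\cdot\mid\mathbf X)\,\|\,\pi_0\},\qquad L=1+D .
$$
A rerandomization that accepts a proportion $p_a$ of assignments has $D=\mathbb E\log(1/p_a)$, whatever its criterion. Every design has $D\le n\log2$.

Let $\hat\tau$ be the difference in observed means, $\tau$ the average treatment effect in the sample, and $Y_i=\{Y_i(1)+Y_i(0)\}/2$. Without any assumption of additivity,
$$
\frac{\sqrt n}{2}(\hat\tau-\tau)=S(Y),\qquad S(Y)\equiv\frac1{\sqrt n}\sum_{i=1}^nW_iY_i .
$$
We call $Y$ the outcome and write $\mathbb E(Y_i\mid X_i)=f(X_i)$. Using a single $f$ loses nothing, because the label $i$ may be counted as a covariate.

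A function $g$ is identified with the outcome $g(X_i)$, so $S(g)$ is the imbalance in $g$. Write $\|Y\|_p^p=n^{-1}\sum_i\mathbb E|Y_i|^p$, and let $\langle\cdot,\cdot\rangle$ be the inner product for $p=2$. Then $\langle Y,g\rangle=\langle f,g\rangle$, $\|f\|_p\le\|Y\|_p$, and
$$
\mathbb E S(Y)^2=\mathbb E S(f)^2+\|Y-f\|_2^2 . \tag{1}
$$
Throughout, $C$ and $c$ are positive constants depending only on their subscripts, $N$ is a standard normal variable independent of everything else, and $b(x)=\sqrt x+x$.

### 2.2. Every design is nearly a rerandomization

Rules that place calipers on differences in means may seem a narrow class. If acceptance is allowed to be random, they can imitate any design.

**Proposition 2.1.** *For every design $\pi$ and $\varepsilon>0$ there are $d\le2D/\varepsilon^2$ functions $f_j$ and half-lines $I_j$ with the following property. Let $\pi'$ draw complete randomizations until one is accepted, accepting with probability $\exp(-\varepsilon\,\#\{j:S(f_j)\in I_j\})$. Then for every function $f$, the distribution functions of $S(f)$ under $\pi$ and $\pi'$ differ by at most $\varepsilon$.*

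*Proof.* Start from $\pi_0$. If the current design $\pi_j$ fails, there is an indicator $\chi=1\{S(f)\in I\}$, with $I$ a half-line, such that $\mathbb E_{\pi_j}\chi-\mathbb E_\pi\chi>\varepsilon$. Let $\pi_{j+1}\propto\pi_je^{-\varepsilon\chi}$, normalized given $\mathbf X$. By Hoeffding's lemma,
$$
\mathbb E\,\mathrm{KL}(\pi\|\pi_{j+1})-\mathbb E\,\mathrm{KL}(\pi\|\pi_j)
=\varepsilon\mathbb E_\pi\chi+\mathbb E\log\mathbb E_{\pi_j}(e^{-\varepsilon\chi}\mid\mathbf X)\le-\varepsilon^2+\varepsilon^2/8 .
$$
The divergence starts at $D$ and is nonnegative, which bounds the number of steps. ∎

This says nothing yet about the form of the distributions. We turn to that next.

## 3. The effect of an arbitrary design

### 3.1. Mean square error

**Theorem 3.1.** *For every design there is a compact self-adjoint operator $Q$ on $L^2(P)$ with $\mathbb E S(f)S(g)=\langle f,g\rangle+\langle f,Qg\rangle$. Its eigenvalues, in decreasing order of absolute value, satisfy*
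$$
|\eta_j|\le C\,b(L/j). \tag{2}
$$
*If $g$ is the least squares fit of $Y$ on the first $d$ eigenfunctions, then*
$$
\mathbb E S(Y)^2=\mathbb E S(g)^2+(1+\eta)\|Y-g\|_2^2,\qquad|\eta|\le C\,b(L/d). \tag{3}
$$

The proof is in the Appendix. Outside a space of dimension $O(L)$, a design can neither help nor harm appreciably. The next result shows that the rate is attained.

**Proposition 3.2.** *Let the units be identically distributed and let $4$ divide $n$. Let $\Phi=(f_1,\dots,f_d)'$ consist of orthonormal functions of mean zero, with $\|u'\Phi\|_4\le\kappa|u|$ for all $u$. For every $0<D_0\le n/4$ there is a design with $D\le D_0$, depending only on the inner products of the $\Phi(X_i)$, such that*
$$
\frac1d\sum_j\mathbb E S(f_j)^2\ge1+c_\kappa\sqrt{D_0/d}.
$$

*Proof.* Order the units at random and pair consecutive units. Let $F_t$ be the difference of $\Phi$ within pair $t$, and assign the pair $(\epsilon_t,-\epsilon_t)$. For $t\le n/4$ use fair coins, and put $H=\sum_{t\le n/4}\epsilon_tF_t$. For the other pairs use independent signs with means $a\,\mathrm{sign}(H'F_t)$, where $a^2=4D_0/n$.

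Given the order, the divergence from fair coins is at most $na^2/4$. Fair coins with a random order give complete randomization, so $D\le D_0$ by convexity.

Given $H$, the later terms $\epsilon_tF_t$ are independent and identically distributed, so their cross products have nonnegative means. Hence
$$
\mathbb E\Big|\sum_t\epsilon_tF_t\Big|^2\ge nd+\frac{na}2\,\mathbb E|\xi|,\qquad\xi=H'F_{n/2}.
$$
Here $\mathbb E\xi^2=nd$ and $\mathbb E\xi^4\le16\kappa^4\mathbb E|H|^4\le C_\kappa n^2d^2$. Hölder's inequality gives $\mathbb E|\xi|\ge c_\kappa\sqrt{nd}$. Divide by $nd$. ∎

Take $\Phi(X)=X$ standard normal. By symmetry all linear functions are inflated equally, so $|\eta_d|\ge c\sqrt{D_0/d}$. Thus (2) is sharp for $d\ge D_0\ge1$.

### 3.2. Distribution of the estimated treatment effect

Theorem 3.1 involves only pairs of assignments, which do not determine the distribution of $\hat\tau$. To compare distributions we use the Lévy distance $\rho$. This is the infimum of the $\varepsilon$ for which the two distribution functions satisfy $F(x-\varepsilon)-\varepsilon\le G(x)\le F(x+\varepsilon)+\varepsilon$ for all $x$.

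Call $(Y,g)$ a *$\kappa$-pair* if $Y$ is an outcome, $g$ is a function of the covariates, $\|Y\|_4\le\kappa$, $\|g\|_4\le\kappa$ and $\|g\|_2\le\|Y\|_2$. Define
$$
\Delta(Y,g)=\rho\{S(Y),\,S(g)+\sigma N\},\qquad\sigma^2=\|Y\|_2^2-\|g\|_2^2 .
$$

**Theorem 3.3.** *For every $\varepsilon>0$ and $\kappa\ge1$ there is a constant $K$ such that the following holds. For every $n\ge K$, all covariate distributions and every design, there is a linear space $V\subset L^2(P)$ containing the constants, with*
$$
\dim V\le K(1+D),
$$
*such that $\Delta(Y,g)\le\varepsilon$ for every $\kappa$-pair with $Y-g$ orthogonal to $V$.*

The space $V$ does not depend on the outcome, and no smoothness is assumed. Call its elements *features*. Three choices of $g$ explain the statement.

1. If $Y$ is orthogonal to $V$, take $g=0$. The estimate has approximately the normal distribution it would have under complete randomization.
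2. Take $g$ to be the least squares fit of $Y$ on $V$, provided $\|g\|_4\le\kappa$. The error is the imbalance in $g$ plus an independent normal variable with the residual variance $\|Y-g\|_2^2$. This is the Morgan–Rubin decomposition.
3. For any $Y$ with $\|Y\|_4\le\kappa$, take the element of least $L^2$ norm in the closed convex set $\{g:\|g\|_4\le\kappa,\ Y-g\perp V\}$, which contains $f$. This $g$ depends on $Y$ only through its inner products with $V$. Hence two such outcomes, centered, with the same variance and the same covariances with the features, have error distributions within $2\varepsilon$.

The order of the dimension cannot be improved. For a fixed sample of distinct units and a deterministic design, $L$ is of order $n$ and $S(Y)$ is a constant. If $\dim V\le n/2$, a vertex of $\{y\in[-1,1]^n:y\perp V\}$ has $\|y\|_2^2\ge1/2$, and so violates the conclusion for small $\varepsilon$.

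The theorem rests on the following proposition, proved in the Appendix. It says that no design can respond to a residual that is spread over many more than $L$ directions.

**Proposition 3.4.** *For every $\varepsilon>0$ and $\kappa\ge1$ there is a constant $K_0$ such that the following holds for every design with $n\ge K_0$. Let $(Y_\theta,g_\theta)$ be a measurable family of $\kappa$-pairs, and let $\mathbb E_\theta$ denote averaging over a probability distribution for $\theta$. If*
$$
\mathbb E_\theta\langle Y_\theta-g_\theta,u\rangle^2\le\frac{\|u\|_2^2}{K_0L}\qquad\text{for all }u\in L^2(P), \tag{4}
$$
*then $\mathbb E_\theta\Delta(Y_\theta,g_\theta)\le\varepsilon$.*

*Proof of Theorem 3.3.* Let $V_0$ be the constants. If $V_{j-1}$ fails, choose a $\kappa$-pair with $Y_j-g_j\perp V_{j-1}$ and $\Delta(Y_j,g_j)>\varepsilon$. Let $f_j$ be the regression function of $Y_j$, and form $V_j$ by adjoining $h_j=f_j-g_j$.

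The $h_j$ are orthogonal and $\|h_j\|_2\le2\kappa$. After $d$ steps, Bessel's inequality gives
$$
\frac1d\sum_{j\le d}\langle h_j,u\rangle^2\le\frac{4\kappa^2}{d}\|u\|_2^2 .
$$
If $d\ge4\kappa^2K_0L$, Proposition 3.4 with $\theta$ uniform on $\{1,\dots,d\}$ contradicts the choice of the pairs. The construction therefore stops earlier. ∎

Applying Proposition 3.4 with $g_\theta=0$ to the exceptional members of an orthonormal family gives the following.

**Corollary 3.5.** *Let $n\ge K_0$, and let $f_1,f_2,\dots$ be orthonormal with $\|f_j\|_4\le\kappa$. Under any design, fewer than $K_0(1+D)$ of them have $\rho\{S(f_j),N\}>\varepsilon$.*

Suppose a population has far more uncorrelated standardized covariates, with bounded fourth moments, than the sample has units. Then the expected proportion showing a significant imbalance at the 5% level tends to 5%, however the assignment is chosen.

## 4. Affinely invariant designs

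Theorem 3.3 does not name the features, but symmetry can. In this section the units are identically distributed, and expectations are over both sampling and assignment.

Let a compact metrizable group $G$ act measurably on the covariate space and preserve $P$. Call a design *invariant* if it is unchanged when the same $\gamma\in G$ is applied to every $X_i$. The space $L^2(P)$ is the orthogonal sum of its isotypic components, each of which collects all copies of one irreducible representation of $G$.

**Theorem 4.1.** *Let $\mathcal V$ be a closed sum of isotypic components such that every nonzero invariant subspace of $\mathcal V^\perp$ has dimension at least $m$. Let $g$ be the projection of $f$ on $\mathcal V$. For every invariant design:*

*(a) $\mathbb E S(Y)^2=\mathbb E S(g)^2+(1+\eta)\|Y-g\|_2^2$ with $|\eta|\le C\,b(L/m)$.*

*(b) If $\|Y\|_4\le\kappa$, $\|g\|_4\le\kappa$, $n\ge K_0$ and $m\ge\kappa^2K_0L$, then $\rho\{S(Y),S(g)+\|Y-g\|_2N\}\le\varepsilon$.*

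*Proof.* The pair $(\gamma\mathbf X,\mathbf W)$ has the same law as $(\mathbf X,\mathbf W)$. So $Q$ commutes with $G$, and preserves $\mathcal V$ and $\mathcal V^\perp$. Each eigenspace of $Q$ in $\mathcal V^\perp$ is invariant, hence has dimension at least $m$. Now (1) and (2) give (a).

For (b), put $h=f-g$ and draw $\gamma$ from Haar measure. The positive operator $u\mapsto\mathbb E_\gamma\{\langle h\circ\gamma,u\rangle\,h\circ\gamma\}$ commutes with $G$, has range in $\mathcal V^\perp$, and has trace $\|h\|_2^2\le\kappa^2$. Its nonzero eigenvalues have multiplicity at least $m$, so its norm is at most $\kappa^2/m$.

Let $Y_\gamma$ have, given $X=x$, the law of $Y$ given $X=\gamma x$. The pairs $(Y_\gamma,g\circ\gamma)$ then satisfy (4). By invariance $\Delta(Y_\gamma,g\circ\gamma)=\Delta(Y,g)$ for every $\gamma$, so Proposition 3.4 gives (b). ∎

Now let $X$ be ellipsoidally symmetric in $\mathbb R^k$, $k\ge2$, with finite nonsingular covariance and no atom at its center. Standardize it to mean zero and identity covariance, and let $G$ be the orthogonal group. Every affinely invariant design is then invariant.

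Write $X=rU$, where $U$ is uniform on the unit sphere and independent of $r=|X|$. The $j$th isotypic component consists of the spherical harmonics of degree $j$ in $U$, with coefficients depending on $r$. The harmonics of degree $j$ form an irreducible space. Its dimension is nondecreasing in $j$, equals $(k-1)(k+2)/2$ for $j=2$, and is asymptotic to $k^j/j!$ for fixed $j$ [Dai and Xu (2013), Chapter 1].

Let $g_\ell$ be the projection of $f$ on the components of degree at most $\ell$. It is the polynomial regression of degree $\ell$, fitted separately at each radius. The dependence on the radius cannot be dropped, since treating the half of the sample with the largest radii is an invariant design.

**Corollary 4.2.** *Fix $\ell$ and $\kappa$. Suppose $n\to\infty$ and $L/k^{\ell+1}\to0$, which holds for all designs if $n/k^{\ell+1}\to0$. Then, uniformly over outcomes with $\|Y\|_4\le\kappa$, every sequence of invariant designs satisfies*
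$$
\rho\{S(Y),\,S(g_\ell)+\|Y-g_\ell\|_2N\}\to0,\qquad
\mathbb E S(Y)^2=\mathbb E S(g_\ell)^2+\|Y-g_\ell\|_2^2+o(1).
$$

*Proof.* By Theorem 4.1 it suffices to bound $\|g_\ell\|_4$. A polynomial $p$ of degree $j$ in standard normal variables satisfies $\|p\|_4\le3^{j/2}\|p\|_2$ [Janson (1997), Chapter 5]. For homogeneous $p$ the same bound follows on the sphere, because the Gaussian radius factors out and the $L^4$ norm of that factor is at least its $L^2$ norm. Applying this at each radius and for each $j\le\ell$ gives $\|g_\ell\|_4\le C_\ell\|f\|_4$. ∎

The case $\ell=1$ returns us to the original formula. Let $M=|S(X)|^2$ be the Mahalanobis distance computed with the population covariance. Put $v=\mathbb E M/k$, and let $R^2$ be the squared multiple correlation of $Y$ with $X$.

**Corollary 4.3.** *Let the design be invariant, let $\operatorname{var}Y=1$, and suppose $g_1$ is an affine function of $X$. The last condition holds for every outcome when the radius is constant.*

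*(a) For all $n$ and $k$,*
$$
\big|\mathbb E S(Y)^2-\{1-(1-v)R^2\}\big|\le C\left(\frac{\sqrt L}{k}+\frac L{k^2}\right). \tag{5}
$$

*(b) If $n\to\infty$, $L/k^2\to0$ and the potential outcomes have bounded fourth moments, then*
$$
\rho\big[S(Y),\ \{1-(1-M/k)R^2\}^{1/2}N\big]\to0 .
$$

*(c) If in addition the radius is constant and $\Pr(M\le k)\to1$, then the usual interval $\hat\tau\pm z_{\alpha/2}\{2(s_T^2+s_C^2)/n\}^{1/2}$, based on the two sample variances, covers $\tau$ with probability at least $1-\alpha-o(1)$.*

*Proof.* The slope $\beta$ of $g_1$ has $|\beta|^2=R^2$, and $\|Y-g_1\|_2^2=1-R^2$. By invariance $S(X)$ is spherically distributed. So $S(g_1)=\beta'S(X)$ has the law of $R\sqrt M\,U_1$, where $U_1$ is a coordinate of an independent uniform unit vector. Theorem 4.1(a) now gives (a). The distribution function of $\sqrt k\,U_1$ tends uniformly to the standard normal one, so Corollary 4.2 gives (b).

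For (c), apply Theorem 4.1(a) with $\mathcal V$ the constants and $m=k$. Every outcome $F$ then satisfies $\mathbb E S(F)^2/n\le C(1/n+1/k)\operatorname{var}F$. Taking for $F$ the potential outcomes and their squares shows that $s_T^2$ and $s_C^2$ are consistent for $\operatorname{var}Y(1)$ and $\operatorname{var}Y(0)$. The average of these variances is at least $\operatorname{var}Y=1$, and (b) finishes the proof. ∎

The condition on $g_1$ holds in other cases too. Products of distinct standardized covariates are harmonic, so it holds for interaction models of any order with normal covariates. If the design uses only the directions $U_i$, we may take $\sqrt k\,U_i$ as the covariate, and all outcomes are covered.

Formula (5) also holds for $k\ge4$ independent symmetric binary covariates, with $G$ the signed permutations, for every outcome that ignores at least two covariates. The isotypic components are then the interactions of order $j$, which are irreducible of dimension $\binom kj$. Theorem 4.1(a) applies with $\mathcal V$ spanned by the orders $0,1,k-1,k$.

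For the rest of this section let the radius be constant. Three consequences follow.

First, when $k\gg\sqrt n$ the error in (5) vanishes with no condition on the acceptance probability. The design that minimizes $M$ outright, breaking ties at random, is invariant and has the smallest $v$. Up to $o(1)$, it therefore has the smallest mean square error among invariant designs *for all outcomes simultaneously*. Part (c) also requires no knowledge of the rule that was used, beyond its invariance.

Second, the threshold is exact. Apply Proposition 3.2 to an orthonormal basis of the harmonics of degree two, with $D_0=n/4$. The resulting design is invariant. Each such harmonic has $R^2=0$, yet its mean square error is inflated by a factor of at least $1+c\sqrt n/k$. So the formula holds asymptotically, uniformly over invariant designs and outcomes, if and only if $k/\sqrt n\to\infty$.

Third, Corollary 4.2 yields an attainable efficiency bound.

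**Corollary 4.4.** *Let the radius be constant, $\|Y\|_4\le\kappa$, and $k^\ell\ll n\ll k^{\ell+1}$. The infimum of $\mathbb E S(Y)^2$ over invariant designs is $\|Y-g_\ell\|_2^2+o(1)$. One affinely invariant design attains it for all such outcomes.*

*Proof.* Corollary 4.2 gives the lower bound. For attainment we use the idea of the cube method [Deville and Tillé (2004)]. Choose uniformly a vertex $z$ of the polytope
$$
\Big\{z\in[-1,1]^n:\ \sum_iz_ip(X_i)=0\text{ for all polynomials }p\text{ of degree at most }\ell\Big\}.
$$
The polytope is affinely invariant, and $z$ has at most $d=\binom{k+\ell}{\ell}=o(n)$ coordinates inside $(-1,1)$.

While two such coordinates $i,j$ remain, take a mean-zero random step along $e_i-e_j$ that sends one of them to $\pm1$. Because $n$ is even and the sum is zero, exactly one cannot remain. The process therefore ends at an assignment $\mathbf W$.

The steps are martingale increments, and $(x-y)^2\le2x^2+2y^2$. Hence
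$$
\mathbb E S(g_\ell)^2\le\frac2n\,\mathbb E\sum_i(1-z_i^2)g_\ell(X_i)^2\le2\sqrt{d/n}\,\|g_\ell\|_4^2\to0 .\qquad∎
$$

Any design becomes invariant if the covariates are first rotated at random. So the lower bound also holds for designs that are not invariant, on average over rotations of the outcome model.

## 5. Discussion

### 5.1. Related ideas

The closest statement outside experimental design is the lemma of Chang (2002): the large Fourier coefficients of a set of density $p$ span $O(\log(1/p))$ dimensions. Theorem 3.3 is an analogue for distributions of sums. The first estimate in Lemma A.3 follows the entropy proof of Impagliazzo, Moore and Russell (2014). That estimate is useful only when $D=o(n)$. Optimized designs and matched pairs have $D$ of order $n$, and they need the second estimate, which uses the randomness of the sample.

Lemma A.2 is an entropy version of the decoupling and symmetrization used for cut norms by Rudelson and Vershynin (2007). The product in Lemma A.4 is the device of Salem and Zygmund (1947) and McLeish (1974). Proposition 2.1 adapts the boosting argument of Trevisan, Tulsiani and Vadhan (2009).

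Bounding an eigenvalue through its multiplicity is familiar from quasirandom groups [Gowers (2008)]. The role of polynomial degree parallels the barrier for kernel regression found by Ghorbani et al. (2021). Corollary 3.5 is related to the approximate normality of projections [Diaconis and Freedman (1984); Bickel, Kur and Nadler (2018)].

### 5.2. Limitations

The constant $K$ produced by our proof grows very quickly as $\varepsilon\to0$. Theorem 3.3 is therefore a structural result rather than a numerical approximation. We do not know whether the dependence $\varepsilon^{-2}$, which is sharp for mean square error, also holds for distributions. Equal group sizes are used throughout.

Section 4 requires exact symmetry and averages over sampling. It does not remove the trade-off between balance and robustness for a fixed sample with worst-case outcomes [Harshaw et al. (2024)]. Nor does it supply a randomization test for a deterministic design, or a way to compute the optimum.

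## 6. Conclusion

A design can influence only about as many features of the covariates as the number of bits of randomness it gives up, and never more than a constant times the sample size. Whatever is orthogonal to these features contributes approximately normal error, just as under complete randomization. The decomposition found for Mahalanobis rerandomization is thus a property of experimental design in general.

## Appendix

Let $\mu$ be the uniform law on $\{\pm1\}^n$. Say that a random sign vector $\mathbf Z$ has *cost at most $J$* if $\mathbb E\,\mathrm{KL}\{\mathrm{law}(\mathbf Z\mid\mathbf X)\,\|\,\mu\}\le J$.

**Lemma A.1.** *Let $Z_i=\zeta_iW_i$, where the $\zeta_i$ are independent signs of mean $1/2$, independent of everything else. Then $\mathbf Z$ has cost at most $C_0L$, for an absolute constant $C_0$.*

*Proof.* Under complete randomization, $\mathbf Z$ has the law $\nu(z)=\Pr(\sum_i\zeta_iz_i=0)/\binom n{n/2}$. By Fourier inversion the numerator is at most
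$$
\frac1\pi\int_{-\pi/2}^{\pi/2}\big(1-\tfrac34\sin^2u\big)^{n/2}\,du\le\frac C{\sqrt n}.
$$
Since $\binom n{n/2}\ge2^n/\sqrt{2n}$, we have $\nu\le C\mu$. By data processing, the expected divergence of $\mathbf Z$ from $\nu$ is at most $D$. Its cost is therefore at most $D+\log C$. ∎

In the next two lemmas, $\Phi$ maps the covariate space into a separable real Hilbert space, $\Phi_i=\Phi(X_i)$, and
$$
\int|\Phi|^2\,dP\le1,\qquad\int(\Phi\cdot\psi)^2\,dP\le\lambda|\psi|^2\quad\text{for all }\psi. \tag{6}
$$

**Lemma A.2.** *(a) If $\mathbf Z$ has cost at most $J$, then*
$$
q\equiv\frac1n\,\mathbb E\sum_{i\ne j}Z_iZ_j\,\Phi_i\cdot\Phi_j\qquad\text{satisfies}\qquad|q|\le16\,b(\lambda J).
$$
*(b) Suppose also that $\int|\Phi|^4dP\le1$. If $a_i\in[-1,1]$ are random, depend arbitrarily on $\mathbf X$, and satisfy $\mathbb E\sum_ia_i^2\le J$, then*
$$
\frac1n\,\mathbb E\Big|\sum_ia_i\Phi_i\Big|^2\le\sqrt{J/n}+16\,b(\lambda J).
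$$

*Proof.* Fix a real $s$ and a partition of the units into $A$ and $B$. For $z\in\{\pm1\}^B$ and $i\in A$, put
$$
\psi_z=\sum_{j\in B}z_j\Phi_j,\qquad l_i(z)=\log\cosh(s\,\Phi_i\cdot\psi_z),\qquad\bar l_i(z)=\mathbb E\{l_i(z)\mid\mathbf X_B\}.
$$
Since $\log\cosh x\le x^2/2$, (6) gives $\sum_{i\in A}\bar l_i(z)\le s^2n\lambda|\psi_z|^2/2$. Define the convex function $\Lambda(y)=\log(2^{-|B|}\sum_ze^{y(z)})$.

Given $\mathbf X$, apply the entropy inequality $\mathbb E_\nu F\le\mathrm{KL}(\nu\|\mu)+\log\mathbb E_\mu e^F$ to
$$
F(z)=\sum_{i\in A}\{s\,z_i\,\Phi_i\cdot\psi_{z_B}-\bar l_i(z_B)\}.
$$
In $\mathbb E_\mu e^F$, average over $z_A$ first. Taking expectations over $\mathbf X$ then gives
$$
s\,\mathbb E\sum_{i\in A}Z_i\,\Phi_i\cdot\psi_{\mathbf Z_B}\le J+\frac{s^2n\lambda}2\,\mathbb E|\psi_{\mathbf Z_B}|^2+\mathbb E\Lambda\Big(\sum_{i\in A}(l_i-\bar l_i)\Big). \tag{7}
$$

Given $\mathbf X_B$, the vectors $l_i$ are independent. Let $\epsilon_i$ be independent fair signs and $N_i$ independent standard normals. Symmetrization, followed by Jensen's inequality applied to the $|N_i|$, bounds the last term of (7) by
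$$
\mathbb E\Lambda\Big(2\sum_{i\in A}\epsilon_il_i\Big)\le\mathbb E\Lambda\Big(\sqrt{2\pi}\sum_{i\in A}N_il_i\Big).
$$

We now use the smooth Sudakov–Fernique inequality [Chatterjee (2005)]. If centered Gaussian vectors satisfy $\mathbb E(G_z-G_y)^2\le\mathbb E(G'_z-G'_y)^2$ for all $z,y$, then $\mathbb E\Lambda(G)\le\mathbb E\Lambda(G')$. Indeed, for independent $G$ and $G'$, the derivative of $\mathbb E\Lambda(\sqrt{1-t}\,G+\sqrt t\,G')$ is
$$
\frac14\sum_{z,y}\mathbb E(p_zp_y)\{\mathbb E(G'_z-G'_y)^2-\mathbb E(G_z-G_y)^2\}\ge0,
$$
where $p$ is the gradient of $\Lambda$ at the interpolated point.

Because $\log\cosh$ is 1-Lipschitz, this inequality lets us replace $l_i(z)$ by $s\,\Phi_i\cdot\psi_z$, conditionally on $\mathbf X$. With $u=\sum_{i\in A}N_i\Phi_i$, the last term of (7) is thus at most
$$
\mathbb E\sum_{j\in B}\log\cosh(\sqrt{2\pi}\,s\,u\cdot\Phi_j)\le\pi s^2\sum_{i\in A,\,j\in B}\mathbb E(\Phi_i\cdot\Phi_j)^2\le\pi s^2n^2\lambda .
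$$

Average (7) over a uniformly random subset $B$. The left side becomes $snq/4$, and $\mathbb E|\psi_{\mathbf Z_B}|^2$ becomes at most $n/2+nq/4$. Taking $s=x\,\mathrm{sign}(q)/n$ gives, for all $x>0$,
$$
x|q|/4\le J+x^2\lambda(4+|q|/8).
$$
Optimizing over $x$ yields $q^2\le256\lambda J+8\lambda J|q|$, which proves (a).

For (b), the diagonal terms contribute at most $\sqrt{J/n}$ by Cauchy–Schwarz. Given $(\mathbf X,a)$, draw independent signs with means $a_i$. Their divergence from $\mu$ is at most $\sum_ia_i^2$, so by convexity their cost is at most $J$. Part (a), applied to these signs, bounds the off-diagonal terms. ∎

*Proof of Theorem 3.1.* Since $\mathbb E S(f)^2\le n\|f\|_2^2$, a bounded self-adjoint $Q$ exists. With $\mathbf Z$ from Lemma A.1,
$$
\langle f,Qf\rangle=\frac4n\,\mathbb E\sum_{i\ne j}Z_iZ_jf(X_i)f(X_j).
$$
For orthonormal $f_1,\dots,f_d$, the map $\Phi=d^{-1/2}(f_1,\dots,f_d)$ satisfies (6) with $\lambda=1/d$. Lemma A.2(a) gives
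$$
\Big|\frac1d\sum_j\langle f_j,Qf_j\rangle\Big|\le C\,b(L/d).
$$
So the spectral subspaces of $Q$ above $C\,b(L/d)$ and below $-C\,b(L/d)$ each have dimension less than $d$. This proves compactness, and taking $d=\lceil j/2\rceil$ proves (2). Equation (3) follows from (1), because $\langle g,Q(f-g)\rangle=0$. ∎

The next lemma says that the imbalance in one part of the sample can hardly be predicted from the other part, even under a deterministic design.

**Lemma A.3.** *Assume (6) and $\int|\Phi|^4dP\le1$. Let $\mathbf Z$ have cost at most $J$, and suppose $0<\delta\equiv\lambda J\le e^{-8}$. For any partition of the units into $A$ and $B$, the sum $H=n^{-1/2}\sum_{i\in A}Z_i\Phi_i$ satisfies*
$$
\mathcal E\equiv\mathbb E\big|\mathbb E(H\mid\mathbf X_B,\mathbf Z_B)\big|^2\le C\{\log(1/\delta)\}^{-1/2}.
$$

*Proof.* *First estimate.* Let $a_i=\mathbb E(Z_i\mid\mathbf X,\mathbf Z_B)$ for $i\in A$, and $a_i=0$ otherwise. By the chain rule, the expected divergence from uniform of the law of $\mathbf Z_A$ given $(\mathbf X,\mathbf Z_B)$ is at most $J$. This divergence is at least the sum of the marginal divergences, so Pinsker's inequality gives $\mathbb E\sum_ia_i^2\le2J$. By Jensen's inequality and Lemma A.2(b),
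$$
\mathcal E\le\sqrt{2J/n}+16\,b(2\delta). \tag{8}
$$

*Second estimate.* For $i\in A$, let $p_i$ be the conditional density of $X_i$ given $(\mathbf X_B,\mathbf Z)$, relative to $P_i$. It exists by Bayes' rule, because $\mathbf Z$ is discrete and $X_i$ is independent of $\mathbf X_B$. With $I$ denoting mutual information, independence of the units gives
$$
\sum_{i\in A}\mathbb E\log p_i(X_i)=\sum_{i\in A}I(X_i;\mathbf Z\mid\mathbf X_B)\le I(\mathbf X_A;\mathbf Z\mid\mathbf X_B)\le n\log2 .
$$
The negative part of $\log p_i(X_i)$ has mean at most $1/e$, since $p\log(1/p)\le1/e$. For $\omega\ge e^2$, the indicators $\xi_i=1\{p_i(X_i)>\omega\}$ therefore satisfy $\mathbb E\sum_{i\in A}\xi_i\le2n/\log\omega\le n$.

Write $H=H_1+H_0$, where $H_1$ contains the terms with $\xi_i=1$. By Lemma A.2(b),
$$
\mathbb E|H_1|^2\le\sqrt{2/\log\omega}+16\,b(\lambda n).
$$
For a unit vector $\psi$, Cauchy–Schwarz and (6) give
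$$
\big|\psi\cdot\mathbb E(H_0\mid\mathbf X_B,\mathbf Z)\big|
\le\frac1{\sqrt n}\sum_{i\in A}\int|\Phi\cdot\psi|\,p_i1\{p_i\le\omega\}\,dP_i
\le\frac{\sqrt{n\lambda}\,\sqrt{n\omega}}{\sqrt n}.
$$
Hence
$$
\mathcal E\le2\sqrt{2/\log\omega}+32\,b(\lambda n)+2\lambda n\omega. \tag{9}
$$

If $J\le n\sqrt\delta$, then (8) is at most $C\delta^{1/4}$. Otherwise $\lambda n<\sqrt\delta$, and (9) with $\omega=\delta^{-1/4}$ gives the result. ∎

To pass to distributions, let $\mathrm i$ be the imaginary unit and define
$$
\Psi(f)=\mathbb E\prod_{j=1}^n\Big(1+\frac{\mathrm i\,W_jf(X_j)}{\sqrt n}\Big).
$$

**Lemma A.4.** *If $\|Y\|_4\le1$ and $|t|\le T$, then under every design*
$$
\big|\mathbb E e^{\mathrm itS(Y)}-e^{-t^2\|Y\|_2^2/2}\,\Psi(tf)\big|\le C_T|t|/\sqrt n .
$$

*Proof.* Put $x_j=tW_jY_j/\sqrt n$ and $\Pi=\prod_j(1+\mathrm ix_j)$. Conditioning on $(\mathbf X,\mathbf W)$ shows that $\mathbb E\Pi=\Psi(tf)$. The $x_j^2$ do not involve $\mathbf W$, so they are independent and $\mathbb E|\Pi|^2\le e^{t^2}$.

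The argument of $\Pi$ is $\sum_j\arctan x_j$. Therefore
$$
\mathbb E\big|e^{\mathrm itS(Y)}-\Pi/|\Pi|\big|\le\sum_j\mathbb E|x_j|^3/3\le|t|^3/\sqrt n .
$$
Also
$$
\big|\Pi/|\Pi|-e^{-t^2\|Y\|_2^2/2}\,\Pi\big|\le\tfrac12|\Pi|\,\Big|\sum_j\log(1+x_j^2)-t^2\|Y\|_2^2\Big| .
$$
The sum on the right has variance at most $t^4/n$, and its mean is within $t^4/(2n)$ of $t^2\|Y\|_2^2$. Cauchy–Schwarz completes the proof. ∎

*Proof of Proposition 3.4.* Dividing all outcomes and functions by $\kappa$ preserves (4) and changes Lévy distances by a factor of at most $\kappa$. We may therefore take $\kappa=1$.

Let $h_\theta=f_\theta-g_\theta$, and let $\Phi(x)$ be the function $\theta\mapsto h_\theta(x)/2$, regarded as an element of $L^2$ of the law of $\theta$. Jensen's inequality gives $\int|\Phi|^4dP\le1$. By duality, (4) gives (6) with $\lambda=1/(K_0L)$. With $\mathbf Z$ from Lemma A.1, Lemma A.3 applies with $\delta=C_0/K_0$ once $K_0$ is large.

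Fix $\theta$ and $|t|\le T$. For $s\in[0,1]$, put $F_s=g_\theta+sh_\theta$ and $y_j=2\mathrm itZ_jF_s(X_j)/\sqrt n$. Averaging over the $\zeta_j$ shows that
$$
\Psi(tF_s)=\mathbb E\prod_j(1+y_j),
$$
which is a polynomial in $s$. If $B$ is a uniformly random subset of the units and $A$ is its complement, then for any numbers $c_j$,
$$
\sum_jc_j\prod_{l\ne j}(1+y_l)=2\,\mathbb E_B\Big\{\sum_{j\in A}c_j\prod_{l\in B}(1+2y_l)\Big\}.
$$
This follows by conditioning on $j\in A$ in each term. Writing $H_\theta=n^{-1/2}\sum_{j\in A}Z_jh_\theta(X_j)$, we obtain
$$
\frac{d}{ds}\Psi(tF_s)=4\mathrm it\;\mathbb E_B\,\mathbb E\Big\{H_\theta\prod_{l\in B}(1+2y_l)\Big\}.
$$

The product is a function of $(\mathbf X_B,\mathbf Z_B)$. Its squared modulus does not involve $\mathbf Z$ and has mean at most $e^{16t^2}$. Apply Cauchy–Schwarz, integrate over $s$, and average over $\theta$. By Lemma A.3,
$$
\begin{aligned}
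\mathbb E_\theta|\Psi(tf_\theta)-\Psi(tg_\theta)|
&\le4|t|e^{8t^2}\,\mathbb E_B\Big[\mathbb E_\theta\,\mathbb E\big\{\mathbb E(H_\theta\mid\mathbf X_B,\mathbf Z_B)^2\big\}\Big]^{1/2}\\
&\le C_T|t|\{\log(K_0/C_0)\}^{-1/4}.
\end{aligned}
$$

Let $\phi_\theta$ and $\tilde\phi_\theta$ be the characteristic functions of $S(Y_\theta)$ and $S(g_\theta)+\sigma_\theta N$. By Lemma A.4 they are within $C_T|t|/\sqrt n$ of $\Psi(tf_\theta)$ and $\Psi(tg_\theta)$, respectively, each multiplied by the same factor $e^{-t^2\|Y_\theta\|_2^2/2}$. Hence
$$
\mathbb E_\theta\int_{-T}^T\frac{|\phi_\theta(t)-\tilde\phi_\theta(t)|}{|t|}\,dt\le C_T\big[\{\log(K_0/C_0)\}^{-1/4}+n^{-1/2}\big]. \tag{10}
$$

Finally, adding an independent normal variable with standard deviation $a$ moves a distribution by at most $a^{2/3}$ in Lévy distance, by Chebyshev's inequality. Fourier inversion for the two smoothed distribution functions then gives
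$$
\Delta(Y_\theta,g_\theta)\le2a^{2/3}+\frac2\pi\int_T^\infty\frac{e^{-a^2t^2/2}}t\,dt+\frac1{2\pi}\int_{-T}^T\frac{|\phi_\theta(t)-\tilde\phi_\theta(t)|}{|t|}\,dt .
$$
Choose $a$, and then $T$, so that the first two terms total at most $\varepsilon/2$. Then choose $K_0$ so that (10) is at most $\varepsilon/2$ for all $n\ge K_0$. ∎

## References

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Bai, Y., Romano, J. P. and Shaikh, A. M. (2022). Inference in experiments with matched pairs. *J. Amer. Statist. Assoc.* **117**.

Bickel, P. J., Kur, G. and Nadler, B. (2018). Projection pursuit in high dimensions. *Proc. Natl. Acad. Sci. USA* **115**.

Chang, M.-C. (2002). A polynomial bound in Freiman's theorem. *Duke Math. J.* **113**.

Chatterjee, S. (2005). An error bound in the Sudakov–Fernique inequality. arXiv:math/0510424.

Cytrynbaum, M. (2026). The limits of experimental design: Covariate balance beyond low dimension. arXiv:2608.18057.

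Dai, F. and Xu, Y. (2013). *Approximation Theory and Harmonic Analysis on Spheres and Balls*. Springer.

Deville, J.-C. and Tillé, Y. (2004). Efficient balanced sampling: The cube method. *Biometrika* **91**.

Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* **12**.

Efron, B. (1971). Forcing a sequential experiment to be balanced. *Biometrika* **58**.

Ghorbani, B., Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Linearized two-layers neural networks in high dimension. *Ann. Statist.* **49**.

Gosset, W. S. (1938). Comparison between balanced and random arrangements of field plots. *Biometrika* **29**.

Gowers, W. T. (2008). Quasirandom groups. *Combin. Probab. Comput.* **17**.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* **66**.

Harshaw, C., Sävje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram–Schmidt walk design. *J. Amer. Statist. Assoc.* **119**.

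Impagliazzo, R., Moore, C. and Russell, A. (2014). An entropic proof of Chang's inequality. *SIAM J. Discrete Math.* **28**.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

Johansson, P., Rubin, D. B. and Schultzberg, M. (2021). On optimal rerandomization designs. *J. R. Stat. Soc. Ser. B* **83**.

Kallus, N. (2018). Optimal a priori balance in the design of controlled experiments. *J. R. Stat. Soc. Ser. B* **80**.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment–control experiments. *Proc. Natl. Acad. Sci. USA* **115**.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2**.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. *Ann. Statist.* **40** 1263–1282.

Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: An approach through geometric functional analysis. *J. ACM* **54**.

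Salem, R. and Zygmund, A. (1947). On lacunary trigonometric series. *Proc. Natl. Acad. Sci. USA* **33**.

Trevisan, L., Tulsiani, M. and Vadhan, S. (2009). Regularity, boosting, and efficiently simulating every high-entropy distribution. *IEEE Conference on Computational Complexity*.

Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. *Ann. Statist.* **50** 3439–3465.

Zhong, Z. and Rubin, D. B. (2024). Conditionally affinely invariant rerandomization and its admissible complete class. arXiv:2402.11336.
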